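\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\an}{{\rm an}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

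\begin{document}

\title{The Steinberg Curve and the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:\C^*\to E$ and $p':\C^*\to E'$ parametrize two complex Tate
curves, one of which may be nodal. H.~Esnault and M.~Levine proved that
the zero-cycle $p(u)*p'(1-u)$ on $E\times E'$ has infinite order in the
Chow group for all but countably many $u$, although its class vanishes
in analytic cohomology theories such as that of S.~Bloch's dilogarithm
complex. We give short proofs of both statements. The first is deduced
from the residue theorem on a compact Riemann surface, which replaces
the theorems of Mumford and Roitman and their analogues for singular
surfaces. The second follows from the naturality of the cup product.
\end{abstract}

\maketitle

\section{Tate curves and divisors}

Varieties are over $\C$ unless another field is named. We write $Y_\an$
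for the analytic space of a variety $Y$, and $\sO^*$ for its sheaf of
holomorphic units. The coordinate on $\C^*\subset\PP^1$ is called $w$.

For $0<|t|<1$, let $E_t$ be the elliptic curve $\C^*/t^\Z$ and
$p_t:\C^*\to E_t$ the quotient map. Let $E_0$ be the curve obtained
from $\PP^1$ by gluing $0$ and $\infty$ to a node $*$, and let
$p_0:\C^*\to E_0$ be the inclusion of the smooth locus. In both cases
$p_t$ is holomorphic and locally injective, and the origin of $E_t$ is
$o=p_t(1)$.

The following lemma is needed only in \S\ref{Van}. It is a variant of
\cite[Lemma 1.1]{EL}, and rests on the same classical quotient of theta
functions.

\begin{lem}\label{Class}
There is a class $a_t\in H^1(E_{t,\an},\Z)$ such that, for every
$u\in\C^*$, the map $\Z\to\sO^*$, $n\mapsto u^n$, sends $a_t$ to the
class of the line bundle $\sO((p_t(u))-(o))$.
\end{lem}

\begin{proof}
We exhibit a $\Z$-cover $\tilde E\to E_{t,\an}$, with generating deck
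transformation $\phi$, and meromorphic functions $h_u$ on $\tilde E$
such that $h_u\circ\phi=uh_u$ and $h_u$ defines the pull-back of the
Cartier divisor $(p_t(u))-(o)$.

For $t\ne0$, take $\tilde E=\C^*$ and $\phi(w)=tw$. The product
\[
\theta(w)=(1-w)\prod_{n\ge1}(1-t^nw)(1-t^n/w)
\]
vanishes exactly on $t^\Z$, to order one, and
$\theta(tw)=-\theta(w)/w$. So $h_u(w)=\theta(w/u)/\theta(w)$ will do.
For $t=0$, take the chain of lines
\[
\tilde E=(\Z\times\PP^1)/\big((n,0)\sim(n+1,\infty)\big),
\]
with $\phi(n,w)=(n+1,w)$ and $h_u(n,w)=u^n(1-w/u)/(1-w)$. This function
is a unit at the node $(n,0)$, since it has the value $u^n$ on both
branches.

Now choose local sections $\sigma_i$ of the cover and write
$\sigma_i=\phi^{a_{ij}}\circ\sigma_j$. The $h_u\circ\sigma_i$ are local
equations for $(p_t(u))-(o)$, with ratios $u^{a_{ij}}$. We let $a_t$ be
the class of the cocycle $(a_{ij})$.
\end{proof}

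\section{Residues and the Steinberg relation}\label{NonVan}

Put $E=E_t$, $E'=E_{t'}$, $p=p_t$, $p'=p_{t'}$ and $X=E\times E'$.

As in \cite{EL}, we use the Chow group of M.~Levine and C.~Weibel
\cite{LW}, which is the usual one when $X$ is smooth. Thus $\CH_0(X)$
has the smooth points of $X$ as generators, and one relation $\Div f=0$
for each pair $(D,f)$ of the following kind:
\begin{enumerate}
\item $D\subset X$ is a curve, possibly reducible or non-reduced, which
meets $X_\sing$ in finitely many points and is cut out by one equation
near each of them;
\item $f$ is an invertible rational function on $D$ which is a unit at
these points.
\end{enumerate}
To write out $\Div f$, let $\nu:C\to X$ be the normalization of
$D_{\rm red}$, and for $P\in C$ let $m_P$ be the multiplicity in $D$ of
the component whose normalization contains $P$. Then
\[
\Div f=\sum_{P\in C}m_P\ord_P(f)\,(\nu(P)).
\]

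For smooth points $x\in E$ and $y\in E'$, set
\[
x*y=(x,y)-(x,o)-(o,y)+(o,o)\in\CH_0(X).
\]
These classes generate the subgroup $F^2\CH_0(X)$, which for smooth $X$
is the Albanese kernel.

We shall detect $x*y$ by evaluating a two-form on it. Let $k$ be a
subfield of $\C$. If $\alpha$ is a K\"ahler $n$-form over $k$ on a
$k$-scheme $Y$, regular at a point $q:\Spec\C\to Y$, its {\em value} at
$q$ is
\[
\alpha(q):=q^*\alpha\in\Omega^n_{\C/k}.
\]
For instance, the value of $g\,dh$ is $g(q)\,d(h(q))$. Recall that, for
any field $L\supset k$, the differentials of a transcendence basis of
$L/k$ form a basis of $\Omega^1_{L/k}$ \cite[Theorem 26.5]{Ma}.

The residue theorem takes the following form for differentials over
$k$. This is well known (compare \cite{IR}); we include the proof.

\begin{lem}\label{ResLem}
Let $C$ be a smooth connected projective curve over $\C$, with function
field $F$. There are additive maps
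$\Res_P:\Omega^3_{F/k}\to\Omega^2_{\C/k}$, for $P\in C(\C)$, such that
$\sum_P\Res_P\beta=0$ for every $\beta$, the sum being finite, and
\begin{equation}\label{ResForm}
\Res_P(\alpha\wedge d\log g)=\ord_P(g)\,\alpha(P)
\end{equation}
for all $g\in F^*$ and all $\alpha\in\Omega^2_{\sO_{C,P}/k}$.
\end{lem}

\begin{proof}
For non-constant $z\in F$ we have
$\Omega^1_{F/k}=(\Omega^1_{\C/k}\otimes_\C F)\oplus F\,dz$. Hence a
three-form is uniquely $\beta=\beta_3+\beta_2\wedge dz$ with
$\beta_n\in\Omega^n_{\C/k}\otimes_\C F$, and we may define an
$F$-linear map
\[
\pi:\Omega^3_{F/k}\to\Omega^2_{\C/k}\otimes_\C\Omega^1_{F/\C},
\qquad\pi(\beta)=\beta_2\,dz.
\]
It sends $c\wedge dh$ to $c\otimes dh$ for $c\in\Omega^2_{\C/k}$ and
$h\in F$. As the forms $c\wedge dh$ span, $\pi$ does not depend on $z$.
Put $\Res_P=(1\otimes\res_P)\circ\pi$, where $\res_P$ is the ordinary
residue of a meromorphic one-form. Then $\sum_P\Res_P\beta=0$ by the
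ordinary residue theorem.

For \eqref{ResForm}, let $z$ be a local parameter at $P$. The module
$\Omega^1_{\sO_{C,P}/k}$ is generated by $\Omega^1_{\C/k}$ and $dz$, so
$\Res_P$ kills the forms regular at $P$. Since
$d\log g-\ord_P(g)\,d\log z$ is regular at $P$, we may assume $g=z$.
Write $\alpha=\sum_jh_jc_j+\gamma\wedge dz$, with
$c_j\in\Omega^2_{\C/k}$ and with $h_j$, $\gamma$ regular at $P$. The
left side of \eqref{ResForm} is $\sum_jh_j(P)c_j$. So is the right
side, because $z(P)=0$.
\end{proof}

Suppose that $E$ is smooth. Choose a {\em countable} field
$k\subset\C$ and models $E_k$, $E'_k$ whose origins are $k$-rational;
for $E_0$ we use the model with coordinate $w$. Let $\omega$ be a
non-zero regular one-form on $E_k$. Let $\omega'$ be one on $E'_k$ if
$E'$ is smooth, and let $\omega'=d\log w$ if $E'=E_0$. Then
$\eta=\omega\wedge\omega'$ is a regular two-form on the smooth locus of
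$X_k=E_k\times_kE'_k$.

\begin{prop}\label{Mu}
The rule $(x,y)\mapsto\eta(x,y)=\omega(x)\wedge\omega'(y)$ defines a
homomorphism $\mu:\CH_0(X)\to\Omega^2_{\C/k}$.
\end{prop}

\begin{proof}
Define $\mu$ on cycles by linearity, and take $(D,f)$ and $\nu:C\to X$
as above. Pull $\eta$ back along $C\to X\to X_k$.
Lemma~\ref{ResLem}, applied to each component of $C$, gives
\[
\sum_{P\in C}m_P\Res_P(\eta\wedge d\log f)=0.
\]
By \eqref{ResForm}, the points $P$ over the smooth locus of $X$
contribute exactly $\mu(\Div f)$. If $E'$ is smooth, we are done.

If $E'=E_0$, it remains to see that the points over a singular point
$q=(e,*)\in D$ contribute zero. At each of them $\omega\wedge d\log f$
is regular, with the same value $\omega(e)\wedge d\log(f(q))$, and
\[
\eta\wedge d\log f=-(\omega\wedge d\log f)\wedge d\log w.
\]
By \eqref{ResForm} again, it is enough to show that
\begin{equation}\label{Balance}
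\sum_{\nu(P)=q}m_P\ord_P(w)=0.
\end{equation}
Let $g$ be an equation for $D$ at $q$, and lift $\nu$ and $g$ to the
smooth surface $E\times\PP^1$. The intersection number at $(e,0)$ of
the divisors $g=0$ and $w=0$, which have no common component, can be
computed on either of them. The same holds for $g=0$ and $1/w=0$ at
$(e,\infty)$. This gives
\[
\sum_{P\mapsto(e,0)}m_P\ord_P(w)=\ord_e(g|_{E\times*})
=\sum_{P\mapsto(e,\infty)}m_P\ord_P(1/w),
\]
which is \eqref{Balance}.
\end{proof}

Next we show that the Steinberg curve
\[
s:\C\setminus\{0,1\}\to X,\qquad s(u)=(p(u),p'(1-u)),
\]
is Zariski dense. We use the points $t^nu$, as in
\cite[Lemma 2.2]{EL}; letting $n$ tend to infinity removes the need to
distinguish cases.

\begin{lem}\label{Dense}
If $E$ is smooth and $Z\subsetneq X$ is Zariski closed, then
$s^{-1}(Z)$ is countable.
\end{lem}

\begin{proof}
Otherwise the analytic subset $s^{-1}(Z)$ is the whole of the connected
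Riemann surface $\C\setminus\{0,1\}$. Fix $u\in\C^*$. Then $Z$ contains
$s(t^nu)=(p(u),p'(1-t^nu))$ for all large $n$. These points are
eventually distinct, since $p'$ is injective near $1$. Hence
$Z\supset p(u)\times E'$. As $p$ is onto, $Z=X$, a contradiction.
\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{EL}}]\label{Main}
Assume that $E$ and $E'$ are not both nodal. Then $p(u)*p'(1-u)$ has
infinite order in $F^2\CH_0(E\times E')$ for all but countably many
$u\in\C\setminus\{0,1\}$.
\end{thm}

\begin{proof}
Exchanging the factors, and $u$ with $1-u$, we may assume that $E$ is
smooth. Since $k$ is countable, $X_k$ has only countably many closed
subsets. By Lemma~\ref{Dense}, for all but countably many $u$ the point
$(x,y)=s(u)$ therefore lies over the generic point of $X_k$. For such
$u$, evaluation at $(x,y)$ is an embedding $k(X_k)\to\C$.

Write $\eta=g\,d\xi_1\wedge d\xi_2$, where $\xi_1,\xi_2$ is a
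transcendence basis of $k(X_k)/k$ and $g\ne0$. The images of $\xi_1$
and $\xi_2$ in $\C$ are algebraically independent over $k$, and that of
$g$ is non-zero. So $\eta(x,y)\ne0$. On the other hand
$\omega(o)=\omega'(o)=0$, since the origins are $k$-rational. Thus
\[
\mu(x*y)=\eta(x,y)\ne0.
\]
As $\Omega^2_{\C/k}$ is torsion free, $x*y$ has infinite order.
\end{proof}

\begin{rem}\label{Rank}
The proof shows more: the classes $p(u)*p'(1-u)$ span a subspace of
$\CH_0(X)\otimes\Q$ of uncountable dimension. Indeed, given countably
many zero-cycles, we can choose $k$ so that all of them are supported
on $k$-rational points. Then $\mu$ kills their span, but does not kill
every $p(u)*p'(1-u)$.
\end{rem}

The proof in \cite{EL} combines A.~Roitman's description of rational
equivalence on symmetric powers \cite{Ro} with D.~Mumford's infinite
dimensionality theorem \cite{Mu}. For $E\times E_0$ it uses the
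singular versions of both, due to Levine and Weibel \cite{LW} and to
V.~Srinivas \cite{Sr2}. Proposition~\ref{Mu} takes the place of all
four results.

The ideas behind $\mu$ are not new. Testing rational equivalence with a
two-form is Mumford's idea, and the use of a generic point is
S.~Bloch's \cite[Lecture 1]{Bl2}. For smooth $X$, the map $\mu$ is an
explicit form of a component of the cycle class in
$H^2(X,\Omega^2_{X/k})$, for which see Srinivas \cite{Sr1} and Esnault
and K.~Paranjape \cite{EP}. M.~Green and P.~Griffiths \cite{GG} also
study rational equivalence through such differentials. When both curves
are smooth, the non-vanishing of $x*y$ at a generic point is contained
in a stronger theorem of A.~Rosenschon and M.~Saito
\cite[Theorem 0.1]{RS}, proved with arithmetic mixed Hodge structures;
see also M.~Kerr \cite{Ke}. The simplification here is to check $\mu$
directly on the relations $\Div f$. This needs no cycle class, no
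spreading out and no Hodge theory, and the node costs only the identity
\eqref{Balance}.

\section{Vanishing in analytic cohomology}\label{Van}

Now either or both of $E$, $E'$ may be nodal. Let $\Gamma$ be a complex
of sheaves on $X_\an$, given together with a homomorphism and a
morphism in the derived category
\[
\cl:\CH_0(X)\to\HH^4(X_\an,\Gamma),\qquad
\rho:\sO^*\otimes^L\sO^*\to\Gamma[2].
\]
The cup product followed by $\rho$ defines pairings
\[
\langle\ ,\ \rangle:H^i(X_\an,\sO^*)\times H^j(X_\an,\sO^*)\to
\HH^{i+j+2}(X_\an,\Gamma).
\]
We impose two conditions.
\begin{enumerate}
\item[(a)] $\cl(A\cdot B)=\langle\sO(A),\sO(B)\rangle$ for Cartier
divisors $A$, $B$ whose supports meet in a finite set of smooth points
of $X$.
\item[(b)] $\langle u,1-u\rangle=0$ in $\HH^2(X_\an,\Gamma)$ for each
constant $u\in\C\setminus\{0,1\}$.
\end{enumerate}

Every theory considered in \cite[(3.1)]{EL} is of this kind. There
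$\rho$ is given on $\sO^*\otimes\sO^*$, and we compose it with the
natural map from $\sO^*\otimes^L\sO^*$. Condition (4) there gives (a).
Condition (3) there says that the restriction of $\rho$ to
$\C^*\otimes\C^*$ factors through the complex
\[
\Z[\C\setminus\{0,1\}]\to\C^*\otimes\C^*,\qquad
[u]\mapsto u\otimes(1-u).
\]
In this complex $u\otimes(1-u)$ is a coboundary, which gives (b). So
the next statement contains \cite[Theorem 3.1]{EL}.

\begin{thm}\label{VanThm}
If {\rm(a)} and {\rm(b)} hold, then $\cl(p(u)*p'(1-u))=0$ for every
$u\in\C\setminus\{0,1\}$.
\end{thm}

\begin{proof}
For $u,v\in\C^*$, the cycle $p(u)*p'(v)$ is the intersection of the
divisors $\pr_1^*((p(u))-(o))$ and $\pr_2^*((p'(v))-(o))$. By (a),
Lemma~\ref{Class} and the naturality of the cup product,
$\cl(p(u)*p'(v))$ is the image of
$\pr_1^*a_t\cup\pr_2^*a_{t'}\in H^2(X_\an,\Z)$ under
\[
\Z=\Z\otimes^L\Z\xrightarrow{u\otimes v}\sO^*\otimes^L\sO^*
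\xrightarrow{\rho}\Gamma[2].
\]
This morphism is the element $\langle u,v\rangle$ of
$\Hom(\Z,\Gamma[2])=\HH^2(X_\an,\Gamma)$. For $v=1-u$ it is zero,
by (b).
\end{proof}

\begin{ex}
We recall the application made in \cite[Example 3.2]{EL}. Let $E$ and
$E'$ be smooth. By the exponential sequence, the complex of analytic
sheaves $2\pi i\Z\otimes\sO^*\to\sO\otimes\sO^*$, in degrees $1$ and
$2$, represents $\sO^*\otimes^L\sO^*[-2]$. Bloch's complex $\sB(2)$
\cite{Bl1} is a quotient of it, which defines $\rho$. In the quotient
the dilogarithm elements
\[
\log(1-v)\otimes v+2\pi i\otimes
\exp\Big(\frac{-1}{2\pi i}\int_0^v\log(1-z)\frac{dz}{z}\Big)
\]
are zero. The first summand represents $\langle1-v,v\rangle$ and the
second is a coboundary, so (b) holds. The cycle map, constructed by
Esnault \cite{Es}, is induced by the symbol map on
$H^2(X,\sK_2)=\CH_0(X)$. Under this identification the intersection of
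divisors is the cup product, whence (a).

By Theorems~\ref{Main} and \ref{VanThm}, the map
$\CH_0(X)\to\HH^4(X_\an,\sB(2))$ is not injective, even modulo torsion.
By Remark~\ref{Rank}, its kernel has uncountable rank.
\end{ex}

\begin{rem}
For $E$ with complex multiplication, \cite[\S4]{EL} contains a
supplement to the two theorems above: some cycles of infinite order on
$E\times E_0$ vanish in absolute Hodge cohomology as well. Those cycles
are defined over fields of transcendence degree one, so $\mu$ kills
them, and we do not reprove that supplement.
\end{rem}

\end{document}
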